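\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ptr}{/\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{{\Large\bfseries A short proof of the derivative formula\\ for Feynman-Kac semigroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of Thompson's derivative formula for Feynman-Kac semigroups with unbounded potentials, using neither a Bismut formula nor a uniform gradient estimate. The proof works under a weaker assumption on the potential. We also recover the resulting characterization of lower bounds on Ricci curvature.
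\end{abstract}

\section{Introduction}

Suppose $X(x)$ is a Brownian motion, started at $x$, on a connected $n$-dimensional Riemannian manifold $M$ which is complete both geodesically and stochastically. To a potential $V\in C^1(M)$ which is bounded below we associate the operator $H:=-\frac12\Delta+V$. The semigroup $e^{-tH}$ has the Feynman-Kac representation
\[
P^V_tf(x)=\E\left[\V^x_tf(X_t(x))\right],\qquad \V^x_t:=e^{-\int_0^tV(X_s(x))ds}.
\]
Its derivative is described by the damped parallel transport $W_s:=\ptr_sQ_s$, where $\ptr$ is parallel transport along $X(x)$ and
\begin{equation}\label{eq:Q}
\frac{d}{ds}Q_s=-\frac12\ptr_s^{-1}\Ric^\sharp\ptr_sQ_s,\qquad Q_0=\id_{T_xM}.
\end{equation}
Write $C^1_b(M)$ for the $C^1$ functions $f$ with $f$ and $df$ bounded. Assuming a lower bound on Ricci curvature and
\[
\kappa_V(t):=\sup_{x\in M}\E\left[\int_0^t|dV|(X_s(x))ds\right]<\infty,
\]
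Thompson showed in \cite[Theorem~3.2]{Thompson} that
\begin{equation}\label{eq:formula}
(dP^V_tf)(v)=\E\left[\V^x_t\left((df)(W_tv)-f(X_t(x))\int_0^t(dV)(W_sv)ds\right)\right]
\end{equation}
whenever $f\in C_b^1(M)$, $x\in M$ and $v\in T_xM$. Our purpose is to simplify the proof.

Martingale proofs of such formulae were developed by Elworthy and Li \cite{ElworthyLi} and Thalmaier \cite{Thalmaier}. It\^o's formula readily gives a local martingale running from the left-hand side of \eqref{eq:formula} to the random variable on the right. The difficulty is to justify taking expectations when $M$ is not compact. In \cite{Thompson} this is done by bounding $dP^Vf$ on $[0,t]\times M$, in four stages. The local Bismut formula of \cite{ThompsonDer}, with a random Cameron-Martin path built by a time change \cite{CTT,TW}, gives a bound away from time zero. That bound gives a global Bismut formula. The global formula gives an estimate of order $t^{-1/2}$. Finally, Kolmogorov's equation turns this into an estimate valid up to time zero. Cheng and Lin \cite{ChengLin} have recently used the same passage from local to global Bismut formulae on manifolds with boundary. For $V=0$ there is also a classical route through the $L^2$ theory of the Hodge Laplacian and the Feynman-Kac formula for $1$-forms, for which see \cite{DT,BG}.

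The argument below uses none of these results, and does not assume the case $V=0$. It rests on the observation that a bound on $dP^Vf$ is unnecessary. The martingale $\V^x_sP^V_{t-s}f(X_s(x))$ is bounded, so its integrand is square integrable along the Brownian path, and square integrability is already enough. This is the content of Proposition \ref{prop:unique} in Section \ref{sec:locmart}, which is proved by one application of It\^o's formula with a cut-off function.

In Section \ref{sec:formula} we deduce Theorem \ref{thm:formula}, which asserts \eqref{eq:formula} with the assumption on $\kappa_V(t)$ replaced by
\begin{equation}\label{eq:lambda}
\lambda_V(t):=\sup_{x\in M}\E\left[\int_0^t\V^x_s\,|dV|(X_s(x))ds\right]<\infty.
\end{equation}
Since $\lambda_V(t)\le e^{t(\inf V)^-}\kappa_V(t)$, this contains Thompson's theorem. In Section \ref{sec:ricci} we prove its principal application \cite[Theorem~3.3]{Thompson}, namely that $\Ric\ge 2K$ is equivalent to a gradient estimate for $P^V_t$.

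\section{Uniqueness for local martingales}\label{sec:locmart}

Fix $x\in M$ and omit it from the notation. We take $X$ to be the stochastic development of a Brownian motion $B$ in $T_xM$, and $(\F_s)$ to be the augmented filtration of $B$. Thus $\F_0$ is trivial and every martingale has a continuous version. We write $\stackrel{m}{=}$ when two differentials agree up to that of a local martingale.

We need one standard fact about the distance $\rho_s$ from $x$ to $X_s$. If the Ricci curvature is bounded below, then there is a constant $b\geq0$ such that
\begin{equation}\label{eq:radial}
\rho_s=\beta_s+\Lambda_s,\qquad d\Lambda_s\le b\,ds\ \text{ on }\{\rho_s\ge1\},
\end{equation}
where $\beta$ is a real Brownian motion and $\Lambda$ is continuous, adapted and of finite variation. This is Kendall's It\^o formula for the distance function, in which the cut locus contributes a non-increasing term, combined with the Laplacian comparison theorem; see \cite{Kendall} or \cite[Sections~3.4 and~3.5]{Hsu}. For $n=1$ it is Tanaka's formula.

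\begin{proposition}\label{prop:unique}
Suppose the Ricci curvature is bounded below. Suppose $D$ is a continuous local martingale on $[0,t]$ such that
\[
\E\left[\int_0^tD_s^2ds\right]<\infty\qquad\text{and}\qquad|D_s|\le g(X_s)\ \text{ for all }s\in[0,t],
\]
for some locally bounded function $g$ on $M$. If $D_t=0$ then $D_0=0$.
\end{proposition}

\begin{proof}
Fix a smooth non-increasing function $\psi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $R\ge1$ set $Z_s:=\psi(\rho_s/R)$. Since $\psi'\le0$, it follows from \eqref{eq:radial} that
\[
dZ_s\stackrel{m}{=}\frac{\psi'(\rho_s/R)}{R}d\Lambda_s+\frac{\psi''(\rho_s/R)}{2R^2}ds\ge-\frac CRds,\qquad d[Z]_s\le\frac CRds,
\]
with $C$ independent of $R$. Applying It\^o's formula and completing the square, with $dU:=Z\,dD+2D\,dZ$, we find
\begin{align*}
d(Z^2D^2)&\stackrel{m}{=}2ZD^2dZ+Z^2d[D]+4ZD\,d[Z,D]+D^2d[Z]\\
&=D^2\left(2Z\,dZ-3\,d[Z]\right)+d[U].
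\end{align*}
Hence
\[
Z_s^2D_s^2+\frac{5C}{R}\int_0^sD_r^2dr
\]
is a local submartingale. Its first term is bounded, because $g$ is bounded on the closed ball of radius $2R$ about $x$, which is compact. Its second term is dominated by an integrable random variable. It is therefore a submartingale. As $Z_0=1$ and $D_t=0$, we obtain
\[
D_0^2\le\frac{5C}{R}\,\E\left[\int_0^tD_s^2ds\right],
\]
and it remains to let $R\to\infty$.
\end{proof}

This calculation is a stochastic form of the cut-off arguments of Bernstein and Caccioppoli, familiar from Yau's $L^2$ Liouville theorem \cite{Yau}. For $Z=\phi(X)$, the drift of $3\,d[Z]-2Z\,dZ$ is $3|\nabla\phi|^2-\phi\Delta\phi$. The same quantity governs the time change of Thalmaier and Wang \cite{TW}; see also \cite[Lemma~2.1]{CTT}.

\section{The derivative formula}\label{sec:formula}

Two textbook facts from analysis will be used. Neither involves curvature.
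\begin{itemize}
\item[(a)] If $V\ge0$ and $f$ are smooth, with $f$ bounded, then the equation $\partial_su_s=-Hu_s$ has a solution $u\in C^\infty([0,\infty)\times M)$ with $u_0=f$ and $|u|\le\|f\|_\infty$.
\item[(b)] If $h\in C^1(M)$ and $\epsilon>0$ then there is a smooth $\tilde h$ with $|\tilde h-h|+|d\tilde h-dh|\le\epsilon$ everywhere on $M$.
\end{itemize}
For (a), one solves the Dirichlet problems on an exhaustion of $M$, with $f$ cut off near the boundary. The maximum principle bounds the solutions by $\|f\|_\infty$, and the local Schauder estimates up to the initial time \cite[Chapter~IV, \S10]{LSU} give a subsequence converging in $C^\infty$ on compact sets. Fact (b) follows from mollification and a partition of unity \cite[Chapter~2, \S2]{Hirsch}.

Note also that $\frac{d}{ds}|W_sv|^2=-\Ric(W_sv,W_sv)$, by \eqref{eq:Q}, so that $\Ric\ge2K$ implies
\begin{equation}\label{eq:W}
|W_sv|\le e^{-Ks}|v|.
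\end{equation}

\begin{theorem}\label{thm:formula}
Suppose $V\in C^1(M)$, with both $V$ and the Ricci curvature bounded below. Suppose $t\geq0$ with $\lambda_V(t)<\infty$. Then for every $f\in C^1_b(M)$ the function $P^V_tf$ belongs to $C^1_b(M)$, and formula \eqref{eq:formula} holds for all $x\in M$ and $v\in T_xM$.
\end{theorem}

\begin{proof}
Adding a constant $a$ to $V$ multiplies both sides of \eqref{eq:formula} by $e^{-at}$ and preserves \eqref{eq:lambda}, so we may assume $V\ge0$. Take $|v|=1$. By \eqref{eq:W} there is a constant $c$, independent of $x$ and $v$, with $|W_sv|\le c$ for $s\le t$. Set
\[
A_s:=\int_0^s(dV)(W_rv)dr,\qquad \xi:=\V_t\big((df)(W_tv)-f(X_t)A_t\big),
\]
so that the claim is $(dP^V_tf)(v)=\E[\xi]$. Since $\V_t\le\V_r\le1$ for $r\le t$, the Markov property gives
\begin{equation}\label{eq:markov}
\E\left[\V_t\int_s^t|dV|(X_r)dr\,\Big|\,\F_s\right]\le\V_s\lambda_V(t-s)\le\lambda_V(t).
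\end{equation}
In particular $\V_tA_s$ is integrable and $\E|\xi|\le c\left(\|df\|_\infty+\|f\|_\infty\lambda_V(t)\right)$.

\medskip
\noindent\emph{Smooth $V$ and $f$.} Take $u$ as in (a) and set $m_s:=\V_su_{t-s}(X_s)$. By It\^o's formula,
\[
dm_s=\V_s(du_{t-s})(\ptr_sdB_s).
\]
Since $|m|\le\|f\|_\infty$, this is a bounded martingale. Consequently $u_t=P^V_tf$, the point $x$ being arbitrary, and
\begin{equation}\label{eq:energy}
\E\left[\int_0^t\V_s^2|du_{t-s}|^2(X_s)ds\right]=\E[m_t^2]-m_0^2\le\|f\|_\infty^2.
\end{equation}
Next comes the usual calculation, as in \cite{Thompson,ThompsonDer}. Differentiating the equation for $u$ and using the Weitzenb\"ock formula gives
\[
\left(\partial_s+\tfrac12\tr\nabla^2\right)du_{t-s}=\tfrac12\,du_{t-s}\circ\Ric^\sharp+V\,du_{t-s}+u_{t-s}\,dV.
\]
In It\^o's formula for $\V_s(du_{t-s})(W_sv)$, the first term on the right is cancelled by the derivative of $Q$ and the second by the derivative of $\V$. This leaves
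\[
d\big(\V_s(du_{t-s})(W_sv)\big)\stackrel{m}{=}m_s\,dA_s\stackrel{m}{=}d(m_sA_s).
\]
Therefore
\[
D_s:=\V_s(du_{t-s})(W_sv)-m_sA_s-\E[\xi\,|\,\F_s]
\]
is a continuous local martingale, with $D_t=0$ and $D_0=(dP^V_tf)(v)-\E[\xi]$. Since $m_sA_s=\E[\V_tf(X_t)A_s\,|\,\F_s]$, we can also write
\[
D_s=\V_s(du_{t-s})(W_sv)-\E\left[\V_t\big((df)(W_tv)-f(X_t)(A_t-A_s)\big)\,\big|\,\F_s\right].
\]
It follows from \eqref{eq:markov} that
\[
|D_s|\le c\,\big(\V_s|du_{t-s}|(X_s)+\|df\|_\infty+\|f\|_\infty\lambda_V(t)\big)
\]
almost surely for each $s$, and hence by continuity for all $s\in[0,t]$ at once. This gives both hypotheses of Proposition \ref{prop:unique}: the first by \eqref{eq:energy}, and the second because $\max_{s\le t}|du_s|$ is locally bounded on $M$. Thus $D_0=0$, which is \eqref{eq:formula}.

\medskip
\noindent\emph{General $V$ and $f$.} For $\epsilon\in(0,1]$, applying (b) to $f$ and to $V+\epsilon/2$ yields smooth $f_\epsilon$ and $V_\epsilon$ with
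\[
0\le V_\epsilon-V\le\epsilon,\qquad |dV_\epsilon-dV|\le\epsilon,\qquad|f_\epsilon-f|+|df_\epsilon-df|\le\epsilon.
\]
Define $\V^\epsilon$ and $\xi_\epsilon$ from these data. Then $(1-\epsilon s)\V_s\le\V^\epsilon_s\le\V_s$, so $\lambda_{V_\epsilon}(t)\le\lambda_V(t)+\epsilon t$ and the smooth case applies. Moreover
\[
|\V^\epsilon_tf_\epsilon(X_t)-\V_tf(X_t)|+|\xi_\epsilon-\xi|\le C\epsilon\,\V_t\left(1+\int_0^t|dV|(X_s)ds\right),
\]
where $C$ depends only on $t$, $c$, $\|f\|_\infty$ and $\|df\|_\infty$. By \eqref{eq:markov}, the right-hand side has expectation at most $C\epsilon(1+\lambda_V(t))$. So, as $\epsilon\downarrow0$, the smooth functions $P^{V_\epsilon}_tf_\epsilon$ converge uniformly on $M$ to $P^V_tf$, and their derivatives converge uniformly to the bounded $1$-form $v\mapsto\E[\xi]$. Hence $P^V_tf$ is continuously differentiable, with this $1$-form as its derivative.
\end{proof}

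Condition \eqref{eq:lambda} is strictly weaker than $\kappa_V(t)<\infty$. Indeed, $\int_0^t\V_sV(X_s)ds=1-\V_t\le1$, so if $V\ge0$ and $|dV|\le C(1+V)$ then $\lambda_V(t)\le C(t+1)$. This covers the harmonic oscillator $V(x)=|x|^2$ on $\mathbb{R}^n$, for which $\kappa_V(t)=\infty$ whenever $t>0$. Potentials which dominate their own derivative were used earlier by Da Prato and Priola \cite{DP}, to prove gradient estimates on $\mathbb{R}^n$.

\section{Characterization of Ricci curvature}\label{sec:ricci}

We finish with the equivalence of \cite[Theorem~3.3]{Thompson}. For the converse implication we use the same test function as there, which is the standard choice when $V=0$; see \cite[Theorem~2.2.4]{Wang}. We differentiate at time zero in the weak sense, so that no expansion of $\nabla P^V_tf$ is needed. If $K=0$, the quotient $(1-e^{-Kt})/K$ is to be read as $t$.

\begin{theorem}\label{thm:ricci}
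Suppose $K\in\mathbb{R}$ and $V\in C^1(M)$, with $\inf V>-\infty$ and $\|\nabla V\|_\infty<\infty$. Then $\Ric\ge2K$ if and only if
\begin{equation}\label{eq:gradest}
|\nabla P^V_tf|\le e^{-Kt}P^V_t|\nabla f|+\|\nabla V\|_\infty\left(\frac{1-e^{-Kt}}{K}\right)P^V_t|f|
\end{equation}
for all $f\in C^1_b(M)$ and $t\ge0$.
\end{theorem}

\begin{proof}
If $\Ric\ge2K$ then Theorem \ref{thm:formula} applies, and inserting \eqref{eq:W} into \eqref{eq:formula} gives \eqref{eq:gradest}.

Conversely, assume \eqref{eq:gradest}. Given a unit vector $v\in T_xM$, take $f\in C^\infty_0(M)$ with $f(x)=0$, $\nabla f(x)=v$ and $\Hess f(x)=0$. On the open set $O:=\{\nabla f\neq0\}$ put $\nu:=\nabla f/|\nabla f|$, and let $\phi\in C^\infty_0(O)$ be non-negative. By \eqref{eq:gradest} the function $P^V_tf$ is Lipschitz, and integration by parts gives
\[
-\int_M\divv(\phi\nu)\,P^V_tf\le e^{-Kt}\int_M\phi\,P^V_t|\nabla f|+\|\nabla V\|_\infty\left(\frac{1-e^{-Kt}}{K}\right)\int_M\phi\,P^V_t|f|,
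\]
with equality at $t=0$. Since $P^V_t=e^{-tH}$ is self-adjoint, for $\zeta\in C_0^\infty(M)$ and $h\in L^2(M)$ the function $t\mapsto\int_M\zeta P^V_th$ has derivative $-\int_MhH\zeta$ at $t=0$. We may therefore compare the derivatives of the two sides at $t=0$. Integrating by parts again, and using that $\phi$ is arbitrary, we obtain
\[
\left\langle\nabla\left(\tfrac12\Delta f-Vf\right),\nu\right\rangle\le\left(\tfrac12\Delta-V-K\right)|\nabla f|+\|\nabla V\|_\infty|f|
\]
on $O$, both sides being continuous there. At $x$ the terms involving $V$ cancel or vanish, leaving
\[
2K\le\Delta|\nabla f|(x)-\langle\nabla\Delta f(x),v\rangle.
\]
Since $\Hess f(x)=0$ and $|\nabla f|(x)=1$, Bochner's formula shows that the right-hand side equals $\Ric(v,v)$.
\end{proof}

The lower bound on Ricci curvature entered the proof of Theorem \ref{thm:formula} only through \eqref{eq:radial} and \eqref{eq:W}. It would be interesting to know whether as short an argument exists under the Kato-type curvature bounds of \cite{BG}, for which these two estimates are no longer available.

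\end{document}
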